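# Exact criteria for selective outcomes under arbitrary resetting protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a first-passage process has several outcomes, resetting can shorten the mean time conditioned on one of them. The known universal criterion for this effect is only sufficient and concerns a small constant resetting rate. We derive necessary and sufficient criteria. For every process, an explicit inequality in two time variables decides whether any renewal protocol helps. Two timers always suffice, and they can outperform periodic resetting by an arbitrarily large factor. If the outcome is stochastically faster than the unconditioned process, an inequality in one variable decides the question for all protocols, including correlated and non-renewal ones. If it is stochastically slower and completion times are unbounded, two resets always help. For diffusion in an interval, the share of starting positions from which a chosen exit is known to be expedited grows from 36% to about 78%. We prove that no protocol helps from the remaining positions.

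## I. Introduction

Interrupting a random search and starting it again can make it faster [1,2]. For a small constant resetting rate, a sufficient condition is [3,4]

$$CV>1, \tag{1}$$

where $CV$ is the coefficient of variation of the reset-free completion time $T_0$. For the unconditional mean, the complete answer is also known. Periodic resetting is optimal [4–6], and it helps exactly when the mean residual time at some age exceeds $\langle T_0\rangle$ [7,8].

Many processes, such as a protein searching for competing sites or a molecule leaving a channel, can end in several ways. Let $T_0^\sigma$ be the completion time conditioned on the outcome $\sigma$, and $CV^\sigma$ its coefficient of variation. Pal, Dagdug, Ghosh, Boyer and Pal [9] showed that a small constant rate reduces the conditional mean if

$$CV^\sigma>\Lambda^\sigma,\qquad (\Lambda^\sigma)^2=\frac{\langle T_0^2\rangle}{2\langle T_0^\sigma\rangle^2}. \tag{2}$$

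This small-rate analysis has since been extended to continuous-time random walks and conditional fluctuations [10], and to reactive boundaries [11]. For general renewal protocols, Belan [12] obtained formulas for the exit probability and the conditional mean, which were used in Ref. [13] to compare Poissonian and periodic resetting. Newton and Vega Coso [14] characterized the response of the exit *probability* through stochastic orders. To our knowledge, no general criterion decides whether the conditional *time* can be reduced.

The purpose of this paper is to supply such criteria. The simplest one reads

$$H(\tau)\equiv\tau\Pr(T_0>\tau)-\big\langle (T_0^\sigma-\langle T_0^\sigma\rangle)\,\mathbf 1_{\{T_0^\sigma>\tau\}}\big\rangle<0\quad\text{for some }\tau. \tag{3}$$

It is always sufficient, and Eq. (2) is the stronger requirement $\int_0^\infty H\,d\tau<0$. We show that for stochastically fast outcomes Eq. (3) is also necessary, whatever the protocol. Its two-variable extension, Eq. (10), is necessary and sufficient for renewal resetting of an arbitrary process. We then determine all starting positions from which a chosen exit of a diffusing particle can be expedited.

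## II. General formalism

The process consists of independent, identically distributed attempts, each with a duration $0<T_0<\infty$ and an outcome. We fix an outcome $\sigma$ of probability $\epsilon_0>0$ and write $m=\langle T_0^\sigma\rangle$. We assume $m<\infty$, since otherwise any period long enough to allow $\sigma$ makes the conditional mean finite.

A *protocol* $R$ is a sequence of timers $\tau_1,\tau_2,\ldots\in(0,\infty]$ with an arbitrary joint law, independent of the attempts. Attempt $k$ completes if its duration is at most $\tau_k$. Otherwise it is reset instantaneously at age $\tau_k$. We require that some attempt completes with probability one, and that $\sigma$ occurs with probability $\epsilon_R>0$. The total time is $T_R$, and the protocol *expedites* $\sigma$ if $\langle T_R^\sigma\rangle<m$. A *renewal* protocol has independent, identically distributed timers.

### A. Conditional escapes under an arbitrary protocol

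Let $Q=1-F$ and $Q^\sigma=1-F^\sigma$ be the survival probabilities of $T_0$ and $T_0^\sigma$. Define

$$C(\tau)=\tau Q(\tau),\qquad G(\tau)=\big\langle (T_0^\sigma-m)\mathbf 1_{\{T_0^\sigma>\tau\}}\big\rangle,\qquad \Delta=F^\sigma-F, \tag{4}$$

so that $H=C-G$. All four functions are set to zero at $\tau=\infty$. We also have $G(\tau)=\langle(m-T_0^\sigma)\mathbf 1_{\{T_0^\sigma\le\tau\}}\rangle$, and the two forms give $0\le G\le mF^\sigma$.

Given the timers, reset $k$ occurs at time $s_k=\tau_1+\dots+\tau_k$ with probability $W_k=Q(\tau_1)\cdots Q(\tau_k)$, where $s_0=0$ and $W_0=1$. Every protocol with $\tau_{n+1}=\infty$ obeys the identity (Appendix A)

$$\epsilon_R\big(\langle T_R^\sigma\rangle-m\big)=\epsilon_0\langle S_n\rangle,\qquad S_n=\sum_{k=1}^nW_{k-1}\big[H(\tau_k)+s_{k-1}\Delta(\tau_k)\big]. \tag{5}$$

The term in $\Delta$ is absent when there is only one outcome. It arises because a reset changes the probability that the time already spent is counted towards $\sigma$.

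For a single reset at time $\tau$ we have $\epsilon_R=\epsilon_0(F^\sigma+Q)=\epsilon_0(1+\Delta)$, so

$$\langle T_R^\sigma\rangle=m+\frac{H(\tau)}{1+\Delta(\tau)}. \tag{6}$$

Thus Eq. (3) is sufficient, and it supplies both a protocol and the exact gain.

### B. The criterion for all protocols

We call $\sigma$ *fast* if $Q^\sigma\le Q$ at all times. We call it *slow* if $Q^\sigma\ge Q$ at all times and $Q^\sigma\not\equiv Q$. Appendix B proves the following statements.

**(i)** *A fast outcome can be expedited by some protocol if and only if Eq. (3) holds.*

**(ii)** *If $T_0$ is unbounded, a slow outcome can always be expedited with two resets.* One may take any $\tau_2$ with $\Delta(\tau_2)<0$ and any $\tau_1>\max\{m,\,[m+H(\tau_2)]/|\Delta(\tau_2)|\}$.

**(iii)** *Let $\sigma$ be any outcome and $\langle T_0\rangle<\infty$. No protocol with $\langle T_R\rangle<\infty$ expedites $\sigma$ if and only if there is a function $V:[0,\infty)\to(-\infty,0]$ with $V(0)=0$ and*

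$$V(s)\le H(\tau)+s\Delta(\tau)+Q(\tau)V(s+\tau)\qquad\text{for all } s\ge0,\ 0<\tau<\infty. \tag{7}$$

With one outcome, $H(\tau)=Q(\tau)[m-\langle T_0-\tau\,|\,T_0>\tau\rangle]$, and (i) reduces to the residual-time criterion [7,8]. Equation (7) is a Bellman inequality of the kind used in dynamic programming, and it is implicit. For renewal protocols we now give an explicit answer without any ordering assumption.

### C. The universal criterion for renewal protocols

Let a bar denote the average over the timer law. The number of failed attempts is geometric, their mean total duration is $\bar C/\bar F$, and they are independent of the completing attempt. This gives the formulas of Ref. [12], which in our notation are

$$\epsilon_R=\epsilon_0\frac{\bar F^\sigma}{\bar F},\qquad \langle T_R^\sigma\rangle=m+\frac{\bar C}{\bar F}-\frac{\bar G}{\bar F^\sigma}. \tag{8}$$

The two denominators differ, so the usual proof that periodic resetting is optimal does not apply. Define the kernel

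$$K(a,b)=\tfrac12\big[C(a)F^\sigma(b)+C(b)F^\sigma(a)-G(a)F(b)-G(b)F(a)\big], \tag{9}$$

and write $x_+=\max(x,0)$. Appendix C proves:

**(iv)** *Every renewal protocol is matched or beaten by one whose timer takes at most two values. Some renewal protocol expedites $\sigma$ if and only if*

$$K(a,b)+\sqrt{K(a,a)_+\,K(b,b)_+}<0\qquad\text{for some }a,b\in(0,\infty]. \tag{10}$$

The diagonal $a=b$ tests periodic resetting. The edge $b=\infty$ gives Eq. (3), because $K(\infty,\infty)=0$ and $K(a,\infty)=H(a)/2$.

The other pairs are needed. Appendix D gives processes with arbitrarily large $m$ for which no period and no single reset helps, while two timers achieve $\langle T_R^\sigma\rangle<5$. It also gives a process that only a non-renewal protocol expedites. In particular, the ordering assumption in (i) cannot be dropped.

### D. Moment criteria

As in the single-outcome theory [8], moment conditions follow by averaging over the timer. We write $G(\tau)=\langle(T_0^\sigma-m)(\mathbf 1_{\{T_0^\sigma>\tau\}}-\mathbf 1_{\{m>\tau\}})\rangle$, where the averaged quantity is nonnegative. Integrating $G$ and $C$ against any weight $w\ge0$ shows that Eq. (3) holds whenever

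$$\Big\langle (T_0^\sigma-m)\int_m^{T_0^\sigma}w(t)\,dt\Big\rangle>\Big\langle\int_0^{T_0}t\,w(t)\,dt\Big\rangle. \tag{11}$$

The choice $w=1$ gives Eq. (2). The choice $w=1/t$ gives $\langle(T_0^\sigma-m)\ln(T_0^\sigma/m)\rangle>\langle T_0\rangle$, which needs no second moment.

The threshold in Eq. (2) can also be lowered using only means and variances. Take $w=(1-\alpha m/t)_+$ with $0\le\alpha<1$. Since $w$ is nondecreasing, its average between $m$ and any $x\ge0$ is at least its average on $[0,m]$, which is $1-\alpha+\alpha\ln\alpha$. The right side of Eq. (11) is at most $\langle(T_0-\alpha m)^2\rangle/2$. Hence a single reset helps if

$$CV^\sigma>\Lambda_*^\sigma,\qquad(\Lambda_*^\sigma)^2=\inf_{0\le\alpha<1}\frac{\langle(T_0-\alpha m)^2\rangle}{2m^2(1-\alpha+\alpha\ln\alpha)}. \tag{12}$$

Setting $\alpha=0$ shows that $\Lambda_*^\sigma\le\Lambda^\sigma$. The ratio can be arbitrarily small. For $\langle T_0\rangle=m/2$, the choice $\alpha=1/2$ gives $\Lambda_*^\sigma<0.91\,CV$, whereas $\Lambda^\sigma>0.35$ however small $CV$ is.

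### E. Trade-off between speed and exit probability

A protocol may expedite an outcome while making it rarer. This cannot happen for fast outcomes, for which $\epsilon_R\ge\epsilon_0$ always holds (Appendix B; see Ref. [14] for renewal protocols). For a general outcome, Appendix C shows:

**(v)** *Some renewal protocol expedites $\sigma$ with $\epsilon_R\ge\epsilon_0$ if and only if, for some $a,b\in(0,\infty]$ and $p\in[0,1]$,*

$$pH(a)+(1-p)H(b)<0\quad\text{and}\quad p\Delta(a)+(1-p)\Delta(b)\ge0. \tag{13}$$

### F. Preferential biasing by a late reset

Consider Brownian motion in a smooth bounded connected domain of any dimension, or a finite continuous-time Markov chain whose transient states communicate. In both cases $Q(\tau)$ is asymptotically exponential, and the state conditioned on survival converges to the quasi-stationary distribution [15]. Let $\epsilon_{\rm qs}$ be the probability of $\sigma$ when starting from that distribution. Then $Q^\sigma/Q\to\epsilon_{\rm qs}/\epsilon_0$. Using $G=(\tau-m)Q^\sigma+\int_\tau^\infty Q^\sigma dt$, we find

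$$\lim_{\tau\to\infty}\frac{H(\tau)}{\tau Q(\tau)}=1-\frac{\epsilon_{\rm qs}}{\epsilon_0}. \tag{14}$$

With finitely many outcomes, one sufficiently late reset therefore expedites all outcomes with $\epsilon_0<\epsilon_{\rm qs}$ and delays all those with $\epsilon_0>\epsilon_{\rm qs}$. Unless the two sets of exit probabilities coincide, some outcome can be expedited, whatever the coefficients of variation.

## III. Diffusion under resetting

We turn to the example of Refs. [9,16]. A particle with diffusion constant $D$ starts from $x_0=ul$ in the interval $(0,l)$ with absorbing ends, and is reset to $x_0$. We select the right exit, $\sigma=+$; the left exit follows from $u\to1-u$.

Set $l=D=1$ and $y=1-u$. Then $\epsilon_0=u$ and $m=(1-u^2)/6$. With $c_n=2\sin(n\pi y)/(n\pi)$, the standard expansions [17] are $uQ^+=\sum_{n\ge1}c_ne^{-n^2\pi^2\tau}$ and $Q=2\sum_{n\ \rm odd}c_ne^{-n^2\pi^2\tau}$. They give

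$$uH(\tau)=\sum_{n\ge1}c_nB_ne^{-n^2\pi^2\tau},\qquad B_n=m-\frac1{n^2\pi^2}+\begin{cases}(2u-1)\tau,&n\text{ odd},\\-\tau,&n\text{ even}.\end{cases} \tag{15}$$

### A. Where resetting can favor the conditional escape

Equation (2) holds for $u\in(0,0.318)\cup(0.954,1)$ [9]. Our criteria give the complete answer.

**(vi)** *There is a constant $u_c$ such that some protocol expedites the right exit if and only if*

$$u\in\big(0,\tfrac12\big)\cup(u_c,1),\qquad 0.714<\tfrac57\le u_c<\tfrac{13}{18}<0.723. \tag{16}$$

*A single reset suffices throughout this domain.*

For $u<1/2$, the leading coefficient $B_1$ tends to $-\infty$, so $H(\tau)<0$ at large $\tau$. For $u\ge1/2$ the right exit is fast, and (i) reduces the problem to the sign of $H$. Appendix E proves the ordering and determines that sign.

Constant-rate resetting was found in Ref. [9] to delay the right exit for $0.318<u<0.954$. Over most of this range the delay is due to the choice of protocol. Only on $[1/2,u_c]$ does every protocol fail.

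### B. Speed versus exit probability

For all $u\ge13/18$, one reset at

$$\tau=\frac{25\,(l-x_0)^2}{64D} \tag{17}$$

expedites the right exit without lowering its probability (Appendix E). This covers the whole of region IV of Ref. [9], $(5+\sqrt5)/10<u<0.954$, where a small constant rate helps the unconditional exit but delays the right exit.

Far from the exit, large gains are possible if probability is sacrificed. Consider the timers $a,b,b,\ldots$. The periodic stage ends on the right with probability $uF^+(b)/F(b)$, and its conditional mean duration is at most $b/F(b)$. Since $\epsilon_R\ge uF^+(a)$,

$$\langle T_R^+\rangle\le a+\frac{b\,F^+(b)}{F^+(a)F(b)^2}. \tag{18}$$

Comparison with a half-line gives $uF^+(b)\le\operatorname{erfc}[y/(2\sqrt b)]$ and $F(b)\ge\operatorname{erfc}[u/(2\sqrt b)]$. The last term of Eq. (18) therefore vanishes as $b\to0$ if $y^2>2u^2$. For $u<\sqrt2-1$, the conditional mean can thus be made arbitrarily small, although the exit becomes arbitrarily rare.

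### C. Preferential biasing between the two exits

Here $\epsilon_{\rm qs}=1/2$ by symmetry. By Eq. (14), for every $u\ne1/2$ a late reset expedites the farther exit and delays the nearer one. The right exit can therefore be favored on all of $(0,1/2)$, compared with the window $(0.046,0.318)$ obtained from Eq. (2) in Ref. [9].

## IV. Conclusions

We have obtained necessary and sufficient conditions for resetting to expedite a selected outcome. Equation (10) settles the question for renewal resetting of any process. Statements (i) and (ii) settle it for all protocols when the outcome is fast, or slow with unbounded completion times. The earlier criterion is one integral of the function $H$. Unlike the unconditional mean, the conditional mean is not always minimized by periodic resetting: the best renewal protocol may need two timers, and non-renewal protocols may do better still.

Some limitations remain. Outside the cases (i) and (ii), our criterion for non-renewal protocols is the implicit Eq. (7). The criteria decide whether a gain exists, and that gain may be small, as it is for a very late reset. We do not claim that Eq. (12) is the best threshold based on means and variances. Finally, we have treated instantaneous resets that do not depend on the state of the process.

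## Appendix A: Derivation of Eq. (5)

Fix the timers and let $N$ be the index of the completing attempt. All terms following an infinite timer are zero, with $0\cdot\infty=0$. Attempt $k$ starts at time $s_{k-1}$ with probability $W_{k-1}$, so

$$\big\langle(T_R-m)\mathbf 1_{\{\sigma,\,N=k\}}\big\rangle=\epsilon_0W_{k-1}\big[s_{k-1}F^\sigma(\tau_k)-G(\tau_k)\big].$$

The definitions of $W_k$ and $s_k$ give

$$W_ks_k-W_{k-1}s_{k-1}=W_{k-1}\big[C(\tau_k)-s_{k-1}F(\tau_k)\big].$$

Multiply the second equation by $\epsilon_0$, add it to the first, and sum over $k\le n$. The result is

$$\big\langle(T_R-m)\mathbf 1_{\{\sigma,\,N\le n\}}\big\rangle+\epsilon_0W_ns_n=\epsilon_0S_n. \tag{A1}$$

If $\tau_{n+1}=\infty$, the last attempt contributes exactly $\epsilon_0W_ns_n$, and the left side equals $\langle(T_R-m)\mathbf 1_{\{\sigma\}}\rangle$. Averaging over the timers gives Eq. (5).

## Appendix B: Proof of statements (i)–(iii)

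A protocol with $\langle T_R^\sigma\rangle=\infty$ does not help, so we take this mean to be finite. Average Eq. (A1) over the timers and let $n\to\infty$. By dominated convergence, $\langle T_R^\sigma\rangle\ge m$ provided that

$$S_n\ge0\text{ for all timer sequences and all }n,\qquad\text{and}\qquad\langle W_ns_n\rangle\to0. \tag{B1}$$

*Statement (i).* Sufficiency follows from Eq. (6). Conversely, suppose $H\ge0$ everywhere. A fast outcome has $\Delta\ge0$, so $S_n\ge0$. For almost every timer sequence the process completes almost surely, and hence

$$\Pr(\sigma,N>n\mid\text{timers})=\epsilon_0\sum_{k>n}W_{k-1}F^\sigma(\tau_k)\ge\epsilon_0\sum_{k>n}W_{k-1}F(\tau_k)=\epsilon_0W_n.$$

The case $n=0$ gives $\epsilon_R\ge\epsilon_0$. Since $T_R\ge s_n$ when $N>n$, we also get $\epsilon_0\langle W_ns_n\rangle\le\langle T_R\mathbf 1_{\{\sigma,N>n\}}\rangle\to0$. Thus Eq. (B1) holds.

*Statement (ii).* For $\tau_1>m$ we have $G(\tau_1)\ge(\tau_1-m)Q^\sigma(\tau_1)\ge(\tau_1-m)Q(\tau_1)$, so $H(\tau_1)\le mQ(\tau_1)$. Because $Q(\tau_1)>0$, the stated timers give

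$$S_2\le Q(\tau_1)\big[m+H(\tau_2)+\tau_1\Delta(\tau_2)\big]<0.$$

*Statement (iii).* If $V$ exists, iterating Eq. (7) along the finite timers gives $0=V(0)\le S_n+W_nV(s_n)\le S_n$. Moreover, $\langle W_ns_n\rangle\le\langle T_R\mathbf 1_{\{N>n\}}\rangle\to0$. Thus Eq. (B1) holds.

Conversely, suppose that no protocol of finite mean helps. By Eq. (5), $S_n\ge0$ for every finite list of finite timers. Define

$$V(s)=\inf\Big[S_n+s\sum_{k\le n}W_{k-1}\Delta(\tau_k)\Big],$$

where the infimum runs over all such lists, including the empty one. Since $\Delta\ge-F$ and $\sum_kW_{k-1}F(\tau_k)\le1$, we have $-s\le V(s)\le0$. Restricting the infimum to lists that begin with $\tau$ gives Eq. (7).

## Appendix C: Derivation of Eqs. (10) and (13)

We use two standard facts. First, the averages of finitely many integrable functions under a probability law are reproduced by some finitely supported law [18]. Second, a feasible linear program with bounded objective, nonnegative variables and two equality constraints has an optimum with at most two nonzero variables. The normalization below is the Charnes–Cooper transformation of fractional programming [19].

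*Two timers suffice.* Take a renewal protocol with finite conditional mean and put $c=\bar C/\bar F$. By the first fact, we may assume that its timer takes finitely many values $t_i$. Maximize $\sum_ix_iG(t_i)$ subject to

$$x_i\ge0,\qquad\sum_ix_iF^\sigma(t_i)=1,\qquad\sum_ix_i\,[C(t_i)-cF(t_i)]=0.$$

The original probabilities divided by $\bar F^\sigma$ are feasible, and the objective is at most $m$. There is therefore an optimum with at most two nonzero $x_i$. Normalize it to a probability law. This law is admissible because $F\ge\epsilon_0F^\sigma$. It has the same $\bar C/\bar F$ and no smaller $\bar G/\bar F^\sigma$, so by Eq. (8) its conditional mean is no larger.

*The criterion.* Let the timer equal $a$ with probability $p$ and $b$ otherwise. By Eq. (8), the protocol helps exactly when

$$\bar C\bar F^\sigma-\bar G\bar F=p^2K(a,a)+2p(1-p)K(a,b)+(1-p)^2K(b,b)<0.$$

This inequality forces $\bar G\bar F>0$, so it also guarantees admissibility. If a diagonal entry is negative, the corresponding period helps and Eq. (10) holds on the diagonal. Otherwise the quadratic form equals

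$$\Big[p\sqrt{K(a,a)}-(1-p)\sqrt{K(b,b)}\Big]^2+2p(1-p)\Big[K(a,b)+\sqrt{K(a,a)K(b,b)}\Big].$$

It can be negative only if Eq. (10) holds. Conversely, suppose Eq. (10) holds. If both diagonal entries are positive, choose $p$ so that the square vanishes. If, say, $K(b,b)=0$, choose $p>0$ small. This proves (iv).

*Preserving the exit probability.* The condition $\epsilon_R\ge\epsilon_0$ means $\bar\Delta\ge0$. If the protocol also helps, then $\bar C<\bar G\bar F/\bar F^\sigma\le\bar G$, so $\bar H<0$. Minimize $\bar H$ at fixed total probability and fixed $\bar\Delta$. The same two facts then give Eq. (13).

Conversely, given Eq. (13), use that two-point law with probability $\eta$ and an infinite timer otherwise. Then $\bar\Delta\ge0$, and

$$\bar C\bar F^\sigma-\bar G\bar F=\eta\,[pH(a)+(1-p)H(b)]+O(\eta^2),$$

which is negative for small $\eta>0$. This proves (v).

## Appendix D: Two examples

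*An unbounded gain from the second timer.* Let $M\ge6$. An attempt ends in one of three ways:

- at time $1/M$ with another outcome, with probability $1/(2M)$;
- at time $1$ with $\sigma$, with probability $1/(2M)$;
- at time $M$ with $\sigma$, with probability $1-1/M$.

Then $M-\frac12<m<M$. The function $G$ vanishes outside $[1,M)$. On that interval, $G=(m-1)/(2M-1)<\frac12<C$. Thus $H\ge0$, and no single reset helps.

A period below $1$ never yields $\sigma$, and a period of at least $M$ has no effect. A period $\tau\in[1,M)$ gives the conditional mean $1+\tau(M-1)>m$. Thus no period helps.

Now draw the timers $1/M$ and $1$ with odds $M:1$. An attempt that completes with $\sigma$ lasts exactly one unit of time, so

$$\langle T_R^\sigma\rangle=1+\frac{[1-1/(2M)]+(1-1/M)}{1/2+1/M}<5.$$

*A gain that requires a non-renewal protocol.* Let $T_0=1,2,3$ with equal probabilities, and let the last two values yield $\sigma$. Then $m=5/2$, and the timers $2,1,1,\ldots$ give $\langle T_R^\sigma\rangle=2$. A renewal timer with masses $p_1,p_2,p_3$ on $[1,2)$, $[2,3)$, $[3,\infty]$ never helps, because

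$$\bar C\bar F^\sigma\ge\tfrac23(p_1+p_2)\big(\tfrac12p_2+p_3\big)\ge\tfrac1{12}p_2(p_1+2p_2+3p_3)=\bar G\bar F.$$

## Appendix E: Derivation of Eq. (16)

Throughout, $u\ge1/2$. The decimals below are values of elementary functions and of the error function [20].

### 1. The right exit is fast

The conditional Laplace transforms are [9,17]

$$\langle e^{-\lambda T_0^+}\rangle=\frac{\sinh(u\sqrt\lambda)}{u\sinh\sqrt\lambda},\qquad\langle e^{-\lambda T_0^-}\rangle=\frac{\sinh(y\sqrt\lambda)}{y\sinh\sqrt\lambda}.$$

The second divided by the first is the transform of the conditional right-exit time from $(0,u)$, starting at $y\le u$. Hence $T_0^-$ has the law of $T_0^+$ plus an independent nonnegative time, and $Q^+\le uQ^++yQ^-=Q$. Related orderings appear in Ref. [14].

### 2. Long timers

Let $u\le13/18$ and $\tau\ge1/25$. Then $0.0797<m\le1/8$. Equation (15) shows that $H$ has the sign of

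$$B_1+\sum_{n\ge2}\kappa_nB_ne^{-(n^2-1)\pi^2\tau},\qquad\kappa_n=\frac{\sin n\pi y}{n\sin\pi y}.$$

We have $0\le\kappa_2=\cos\pi y<0.65$ and $B_2>0.054-\tau$. Minimizing over $\tau$, the term $n=2$ is at least

$$-\frac{0.65}{3\pi^2}\,e^{-1-0.162\pi^2}>-0.0017.$$

For $n\ge3$ we have $|\kappa_n|\le1/3$. For $n=3$ this follows from $\kappa_3=(4\cos^2\pi y-1)/3$, and for $n\ge4$ from $\sin\pi y>3/4$. Also $|B_n|\le\tau+1/8$. The resulting bounds decrease with $\tau$, so these terms sum in absolute value to at most

$$0.055\sum_{n\ge3}e^{-(n^2-1)\pi^2/25}<0.0025.$$

Hence $H>0$ whenever $B_1\ge0.0042$. The function $B_1$ is concave in $u$ and nondecreasing in $\tau$. It exceeds $0.023$ at $u=1/2$, exceeds $0.0046$ at $(u,\tau)=(2/3,1/25)$, and exceeds $0.0061$ at $(13/18,1/16)$. Therefore

$$H>0\quad\text{if}\quad u\le\tfrac23,\ \tau\ge\tfrac1{25}\qquad\text{or}\qquad u\le\tfrac{13}{18},\ \tau\ge\tfrac1{16}. \tag{E1}$$

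### 3. Rescaling

Put $L=1/y$, $t=\tau/y^2$ and $z=1/(2\sqrt t)$. The selected exit is now at distance $1$ and the other exit at distance $L-1$. Let $q_L$ be the survival probability and $j_L$ the current through the selected exit. Then $H=y^2h_L(t)$, with

$$h_L(t)=t\,q_L(t)-\int_0^tg_L(v)j_L(v)\,dv,\qquad g_L(v)=\frac{L(2L-1-6v)}{6(L-1)}.$$

The weight $g_L$ increases with $L\ge2$, since

$$\partial_Lg_L=\frac{2-(L-1)^{-2}}6+\frac v{(L-1)^2}. \tag{E2}$$

It is positive on $[0,t]$ when $\tau<m$, and in particular when $u\le13/18$ and $\tau\le1/16$.

Moving the other exit away increases $j_L$, which is bounded by the half-line density $f(v)=e^{-1/(4v)}/(2\sqrt\pi\,v^{3/2})$. A path that hits the other exit first must cover a distance $L-1$ and then a distance $L$ to reach the selected one. This observation and a union bound give

$$\int_0^t(f-j_L)\,dv\le\operatorname{erfc}[(2L-1)z],\qquad \operatorname{erf}z-\operatorname{erfc}[(L-1)z]\le q_L\le\operatorname{erf}z. \tag{E3}$$

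Finally, define

$$\gamma_L(t)=\int_0^tg_Lf\,dv=\frac L{L-1}\left[\frac{L+1}3\operatorname{erfc}z-\frac{e^{-z^2}}{2\sqrt\pi\,z}\right].$$

When $\tau<m$ we have $h_L\ge tq_L-\gamma_L$.

### 4. No gain for $1/2\le u\le2/3$

By Eq. (E1) we may take $\tau\le1/25$, so that $t\le9/25$. Convexity of erfc on the positive axis gives

$$q_L\ge1-\operatorname{erfc}(5y/2)-\operatorname{erfc}(5u/2)\ge1-\operatorname{erfc}(5/6)-\operatorname{erfc}(5/3)>0.74.$$

Also $\gamma_L\le\gamma_3$, where $\gamma_3'=(5/4-3t/2)f$. On $(0,5/6)$, the second derivative $\gamma_3''$ has the sign of the decreasing function $1/4-3t/2-t^2/(5/6-t)$. Thus $\gamma_3$ is convex up to some $t_0<1/6$ and concave afterwards.

We have $\gamma_3(1/4)=0.1589\ldots$ and $\gamma_3'(1/4)=0.7264\ldots$, so the tangent at $1/4$ has a negative intercept. Hence $\gamma_3<0.73\,t$ on the concave part. Convexity and $\gamma_3(0)=0$ extend this bound to $(0,t_0]$. It follows that $h_L>0$.

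### 5. A gain for $u\ge13/18$

Take $t=25/64$, which is the timer of Eq. (17). Then $z=4/5$ and $\operatorname{erfc}z=0.257899\ldots$. For $L\ge18/5$, Eq. (E3) and the monotonicity of $g_L$ and $j_L$ give

$$h_L\le t\operatorname{erf}z-\gamma_{18/5}(t)+g_{18/5}(0)\operatorname{erfc}(4.96)<0.28989-0.29009+10^{-10}<0.$$

### 6. Monotonicity for $2/3\le u\le13/18$

Let $3\le L\le18/5$ and $t\le L^2/16$. Then $Lz\ge2$ and $z>1/2$. The method of images gives

$$q_L=\operatorname{erf}z+\sum_{i\ge1}(-1)^i\big\{\operatorname{erfc}[(iL-1)z]-\operatorname{erfc}[(iL+1)z]\big\},$$

so that

$$\partial_Lq_L=\frac{2z}{\sqrt\pi}\sum_{i\ge1}(-1)^{i-1}\,i\,e^{-(iL-1)^2z^2}\big(1-e^{-4iLz^2}\big).$$

The ratio of successive magnitudes in this alternating series is at most $4e^{-2L^2z^2}<1$, so the sum is bounded by its first term. We use $L(L-2)z^2\ge4/3$ and the bound $\operatorname{erfc}z>2e^{-z^2}/[\sqrt\pi(z+\sqrt{z^2+2})]$ from Eq. 7.1.13 of Ref. [20]. They give

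$$t\,\partial_Lq_L\le e^{-4/3}\frac{e^{-z^2}}{2\sqrt\pi\,z}\le e^{-4/3}\,\frac{1+\sqrt{1+2/z^2}}4\operatorname{erfc}z<0.264\operatorname{erfc}z.$$

Next, $e^{x^2}\operatorname{erfc}x$ decreases and $4L(L-1)z^2>10$. Equation (E3) therefore gives $\int_0^tj_L\,dv>0.99\operatorname{erfc}z$. Equation (E2) gives $\partial_Lg_L\ge7/24$, and $g_L\partial_Lj_L\ge0$. Hence

$$\partial_Lh_L<\big(0.264-0.99\cdot\tfrac7{24}\big)\operatorname{erfc}z<0.$$

If $h_L(t)<0$ for some $L\in[3,18/5]$, then Eq. (E1) forces $t<L^2/16$. This condition persists as $L$ increases, so $h_{L'}(t)<0$ for all $L'\in[L,18/5]$.

By continuity, the set of $u$ satisfying Eq. (3) is open. Together with steps 4 and 5, this shows that its intersection with $[1/2,1)$ is an interval $(u_c,1)$ with $2/3\le u_c<13/18$.

### 7. No gain at $u=5/7$

Here $L=7/2$ and $g_L(v)=1.4(1-v)$. By Eq. (E1) we may take $t\le49/64$.

For $t\le1/5$, Eq. (E3) gives $q_L>0.88$. Since $z^2\operatorname{erfc}z$ decreases for $z\ge1$, we have $\gamma_L\le1.4\operatorname{erfc}z\le7t\operatorname{erfc}(\sqrt5/2)<0.8\,t$. Thus $h_L>0$.

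For $t\ge1/5$, we use $h_L\ge\varphi-\chi$, where $\varphi=t\operatorname{erf}z-\gamma_{7/2}$ and $\chi=t\operatorname{erfc}(5z/2)$. The function $\chi$ is increasing and convex in $t$. Differentiation gives

$$\varphi'=\operatorname{erf}z-(1.4-0.4t)f,\qquad\varphi''=f\Big[(1.4-0.4t)\Big(\frac3{2t}-\frac1{4t^2}\Big)-0.6\Big].$$

On $[1/5,1]$ the two factors in round brackets are at least $1$ and $5/4$. Hence $\varphi$ is convex there and lies above its tangents. We need two of them:

| $t$ | $\varphi(t)$ | $\varphi'(t)$ |
|---|---|---|
| $25/64$ | $0.00860$ | $-0.01567$ |
| $1/2$ | $0.01375$ | $0.10196$ |

On $[1/5,1/2]$, the first tangent exceeds $0.0068$, while $\chi\le\chi(1/2)<0.0063$. The second tangent exceeds $\chi$ at $t=1/2$. At $t=49/64$ it exceeds $0.040$, while $\chi<0.034$. By convexity of $\chi$, it exceeds $\chi$ on all of $[1/2,49/64]$.

Hence $h_{7/2}>0$ for all $t$, and $u_c\ge5/7$. With statement (i), this completes the proof of (vi).
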